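\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\ord}{\mathrm{ord}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Hypersurfaces and their hyperplane sections]{Moduli of hypersurfaces and their hyperplane sections via minimal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the GIT compactifications of the moduli space of pairs formed by a hypersurface of degree $d\geq3$ and a hyperplane in $\PP^n$. They depend on a weight on the hyperplane. We define a minimal exponent for such a pair, show that it is concave in the coefficient of the hyperplane, and prove that one inequality for it implies semistability. Every wall, in every dimension and degree, is a value at which this inequality becomes an equality. This extends the wall formula of Gallardo and Martinez-Garcia for cubic surfaces. We also determine all dimensions, degrees and weights for which the inequality is equivalent to semistability.
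\end{abstract}
\maketitle

\section{Introduction}

Pairs formed by a hypersurface and a hyperplane are a basic example of variation of GIT quotients. They have been studied for plane curves \cite{Laz09}, cubic surfaces \cite{GMG19} and cubic threefolds \cite{LPZ}, and the quotients for cubic surfaces are now known to be K-moduli spaces \cite{MGPZ}. The main theorem of Gallardo and Martinez-Garcia \cite{GMG19}, obtained from a computer-assisted classification, says that the walls for cubic surfaces are the numbers
\[
\mathrm{Wall}(T)=\frac4{w(T)}-3 .
\]
Here $T$ runs through singularities of the surface away from the hyperplane, and $w(T)$ is the sum of the weights of $T$. This sum is Saito's minimal exponent $\ta(T)$. In this article we show that minimal exponents govern the walls in every dimension and degree.

Fix $n\geq2$ and $d\geq3$. A \emph{pair} $(X,H)$ consists of a hypersurface $X\subset\PP^n$ of degree $d$ and a hyperplane $H$. Its stability under $\SL(n+1)$ for the linearization $\mathcal O(1,t)$ is called \emph{$t$-stability}. Semistable pairs exist for $0\leq t\leq d/n$, and at the two ends one recovers the GIT of $X$ and of $D=X\cap H$ \cite{GMG18}. We therefore take $t\in(0,d/n)\cap\mathbb Q$ and put
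\[
a=a(t)=\frac{n+1}{d+t},\qquad c=c(t)=t\,a(t).
\]
Then $da+c=n+1$, and $c$ increases from $0$ to $1$ with $t$.

Write $c=1/q_1+\dots+1/q_k$ with integers $q_j\geq2$, and let $g=y_1^{q_1}+\dots+y_k^{q_k}$. If $f$ and $h$ are local equations of $X$ and $H$ at $p\in X$, we define
\[
\ta_p(X,cH)=\min_{y\in\CC^k}\ta_{(p,y)}\bigl(f+h\,g(y)\bigr)-c .
\]
We will see that this does not depend on the $q_j$, and that it equals $\ta_p(X)$ when $p\notin H$. We call the pair \emph{$t$-mild} if
\begin{equation}\label{mild}
\ta_p\bigl(X,c(t)H\bigr)\geq\frac{n+1}{d+t}
\end{equation}
for all $p\in X$, and \emph{strictly $t$-mild} if the inequality is always strict.

\begin{theorem}\label{criterion}
A $t$-mild pair is $t$-semistable. A strictly $t$-mild pair is $t$-stable.
\end{theorem}

The criterion is sharp at every wall, and this gives the general wall formula.

\begin{theorem}\label{walls}
\leavevmode
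\begin{enumerate}[(i)]
\item For every wall $t\in(0,d/n)$ there are a $\CC^*$-invariant $t$-mild pair $(X,H)$, unstable for all $t'\neq t$, and points $p_-,p_+\in X$ such that
\[
t=\frac{n+1}{\ta_{p_\pm}(X,c(t)H)}-d .
\]
Inequality \eqref{mild} fails at $p_-$ for all $t'<t$ and at $p_+$ for all $t'>t$.
\item If $n=2$, one can take $p_-\notin H$.
\item Suppose that some hypersurface of degree $d$ in $\PP^n$ has a singularity $T$ which is semi-quasi-homogeneous in linear coordinates, with $n/d<w(T)<(n+1)/d$. Then $(n+1)/w(T)-d$ is a wall.
\end{enumerate}
\end{theorem}

The natural next question is whether semistability is equivalent to \eqref{mild}. Theorem \ref{converse} answers it for every triple $(n,d,t)$. The equivalence holds for cubic surfaces, for cubic threefolds with $t\geq1/3$, for plane curves of odd degree with $t\geq(d-3)/2$, and in no other case. We do not know whether Theorem \ref{walls}(ii) holds for all $n$.

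The closest earlier result is due to Park \cite{Park}: a hypersurface with $\ta(X)\geq(n+1)/d$ is semistable, and it is stable if the inequality is strict. Applied to $X$ and $D$, this treats only pairs which are semistable for all $t$, so it detects no wall. For plane curves, Laza \cite[2.5]{Laz09} showed that $(X,H)$ is $t$-semistable if $aX+cH$ is log canonical, and noted the converse for $d=3$. Log canonicity implies \eqref{mild} by Lemma \ref{lc}, but it is impossible when $a>1$, and so for all $d\leq n$.

We follow Park in passing to an affine cone and applying the weighted bound of \cite{CDM}. For $c=1/2$, the polynomial $f+hy^2$ is the construction of Laza, Pearlstein and Zhang \cite{LPZ}. Lemma \ref{general} adapts an argument that Shibata \cite{Shi} uses for a single hypersurface.

\subsection*{Notation and structure of the article}
We work over $\CC$ and write $X=\{F=0\}$, $H=\{\ell=0\}$. The hypersurface $X$ may be non-reduced and may contain $H$. In the latter case we set $\ta_p(D)=0$. The \emph{rank} of a singular point is the rank of the quadratic part of a local equation.

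Section \ref{s:class} states the classification results, and Section \ref{s:git} fixes the GIT setting. Section \ref{s:sing} develops the minimal exponent of a pair. Section \ref{s:geom} gives several ways to recognize mild pairs. The theorems are proved in Section \ref{s:proofs}.

\section{Classification of semistable pairs by their singularities}\label{s:class}

Concavity in $c$ turns Theorem \ref{criterion} into a test that involves only the usual minimal exponents of $X$ and $D$.

\begin{corollary}\label{explicit}
The pair $(X,H)$ is $t$-semistable if the following hold.
\begin{enumerate}[(a)]
\item $\ta_p(X)\geq a$ for all $p\in X\setminus H$.
\item $\ta_p(D)+1-c\geq a$ for all $p\in D$ where $X$ is smooth.
\item $(1-c)\,\ta_p(X)+c\,\ta_p(D)\geq a$ for all $p\in D$ where $X$ is singular.
\end{enumerate}
It is $t$-stable if all these inequalities are strict.
\end{corollary}

Condition (a) reads $t\geq(n+1)/\ta_p(X)-d$, which for cubic surfaces is $t\geq\mathrm{Wall}(T)$. Conditions (b) and (c) account for the restrictions on $D$ found in \cite{GMG19}, as Table \ref{tab} shows.

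\begin{table}[ht]
\begin{tabular}{|l||c|c|c|c|c|}\hline
$t$&$1/5$&$1/3$&$3/7$&$5/9$&$9/13$\\\hline
$c$&$1/4$&$2/5$&$1/2$&$5/8$&$3/4$\\\hline\hline
(a) $X$ away from $H$&$A_3$&$A_4$&$A_5,D_4$&$D_5$&$E_6$\\\hline
(b) $D$ where $X$ is smooth&double line&&$D_4$&$A_3$&$A_2$\\\hline
(c) $D$ at a node of $X$&double line&$A_3$&$A_2$&&\\\hline
\end{tabular}
\medskip
\caption{Equality in Corollary \ref{explicit} at the walls for cubic surfaces.}\label{tab}
\end{table}

\begin{theorem}\label{converse}
Let $t\in(0,d/n)$. Every $t$-semistable pair is $t$-mild if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $n=2$, $d$ is odd and $t\geq(d-3)/2$;
\item $(n,d)=(3,3)$;
\item $(n,d)=(4,3)$ and $t\geq1/3$.
\end{enumerate}
In case (ii), and in cases (i) and (iii) when the inequality for $t$ is strict, a pair is $t$-stable if and only if it is strictly $t$-mild.
\end{theorem}

\section{GIT set-up}\label{s:git}

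Let $w$ be a vector of rational weights on a system of coordinates. We write $|w|$ for the sum of its entries, $w(F)$ for the least weight of a monomial of $F$, and $\mathrm{in}_wF$ for the sum of the terms of that weight. For homogeneous coordinates on $\PP^n$, put
\[
\nu_t(w)=|w|-c\,w(\ell)-a\,w(F).
\]
Adding a constant to all weights does not change $\nu_t$. By the Hilbert--Mumford criterion, $(X,H)$ is $t$-semistable if and only if $\nu_t(w)\geq0$ for all coordinates and all $w$. It is $t$-stable if and only if $\nu_t(w)>0$ whenever $w$ is non-constant. We may always assume $\ell=x_0$, since replacing a variable of least weight in $\ell$ by $\ell$ preserves the weight filtration.

In particular, a $t$-semistable pair satisfies
\begin{equation}\label{test}
|w|-c\,w(\ell)\geq a\qquad\text{whenever } w(F)\geq1 .
\end{equation}
We also apply this to linear affine coordinates centred at a point, giving weight $0$ to the remaining homogeneous coordinate.

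There are finitely many possible sets of monomials for $F$ and $\ell$. For each of them, $w(F)$ and $w(\ell)$ are linear on the cones of a rational fan. So the (semi)stability of a pair is decided by finitely many inequalities which are affine in $c$. Hence stability is open in $t$, and the parameters for which a pair is semistable form a closed interval $I(X,H)$. A \emph{wall} is an endpoint of such an interval.

\begin{lemma}\label{endpoint}
Let $t\in(0,d/n)$ be an endpoint of $I(X,H)$. There are coordinates with $\ell=x_0$ and weights with
\[
w_0=0,\qquad m:=w(F)\neq0,\qquad |w|=a(t)\,m,
\]
such that the pair $(\mathrm{in}_wF,x_0)$ is $t$-semistable. For weights satisfying these three conditions and any $w$-homogeneous form $F'$ of weight $m$, the pair $(F',x_0)$ is unstable for all $t'\neq t$.
\end{lemma}
\begin{proof}
Some $\nu_{t'}(w)$ is non-constant in $t'$ and vanishes at $t$. After normalizing $w_0=0$, it equals $|w|-a(t')m$. The limit of a semistable point along a one-parameter subgroup of Hilbert--Mumford weight zero is semistable. Finally, one of $\pm w$ destabilizes $(F',x_0)$ when $t'\neq t$.
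\end{proof}

\begin{lemma}\label{both}
If $X\subset\PP^n$ and $D\subset H$ are semistable hypersurfaces, then $|w|-c\,w(\ell)\geq\frac{n+1-c}{d}\,w(F)$ for all $w$ and all $c\in[0,1]$. This holds also when $n=1$ or $d=2$.
\end{lemma}
\begin{proof}
Take $\ell=x_0$. We have $|w|\geq\frac{n+1}dw(F)$ and $|w|-w_0\geq\frac ndw(F|_H)\geq\frac ndw(F)$. Add these with coefficients $1-c$ and $c$.
\end{proof}

We also need Luna's criterion \cite{Luna}. Let $v$ be a vector in a representation of a reductive group, fixed by a reductive subgroup $K$. Then the orbit of $v$ is closed if and only if its orbit under the centralizer of $K$ is closed.

\section{Singularity theory of pairs}\label{s:sing}

Let $\Phi\neq0$ be a regular function on a smooth variety. Its minimal exponent $\ta_p(\Phi)$ is minus the largest root of $b_{\Phi,p}(s)/(s+1)$, where $b_{\Phi,p}$ is the local Bernstein--Sato polynomial. It is $\infty$ unless $p$ is a singular point of $\{\Phi=0\}$. We use the following known facts.

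\begin{enumerate}[(M1)]
\item The number $\ta_p$ depends only on the analytic germ of the hypersurface and is invariant under smooth pull-back. It takes finitely many values as $p$ varies, and $\min\{\ta_p,1\}=\lct_p$. See \cite{MP}.
\item It is additive for sums of functions in disjoint variables \cite{Sai94}.
\item It is lower semicontinuous in $p$ and in families, and it does not increase under restriction to a smooth subvariety \cite[Theorem E]{MP}. In particular $\ta_0(\Phi)\geq\ta_0(\mathrm{in}_w\Phi)$.
\item If $p$ is singular and $w\geq0$ are weights on coordinates centred at $p$, then $\ta_p(\Phi)\,w(\Phi)\leq|w|$. This is \cite[Proposition 2.1]{CDM}, extended to zero weights by continuity. Equality holds for a quasi-homogeneous isolated singularity with its own weights.
\item A general linear combination of generators of an ideal $\mathfrak a$ has minimal exponent at least $\lct(\mathfrak a)$ everywhere. Indeed, on a log resolution of $\mathfrak a$ its moving part is smooth and transverse to the fixed divisor. This gives the claim if $\lct(\mathfrak a)\leq1$. Otherwise the fixed divisor is exceptional, and the claim is the log resolution bound \cite[Corollary D]{MP}.
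\item Let $\bigoplus_j\mathcal O\,\partial_\tau^j\delta$ be the $\mathcal D$-module of the graph $\tau=\Phi$, with its $V$-filtration. For $\gamma\in(0,1]$, we have $\ta_p(\Phi)\geq j+\gamma$ if and only if $\partial_\tau^j\delta\in V^\gamma$ near $p$ \cite{Sai16,MP}.
\item On a small neighbourhood of a singular point $p$, the largest pole of the meromorphic family of distributions $|\Phi|^{2s}/\Gamma(s+1)$ is $-\ta_p(\Phi)$. This is a theorem of Davis, L\H{o}rincz and Yang \cite[Theorem 1.1]{DLY}. Near other points the family is entire.
\end{enumerate}

The next lemma is a form of the Euler field argument used for cones; compare \cite[Example 4.23]{CDMO} and \cite[Theorem 6.1]{Park}. It does not require positive weights.

\begin{lemma}\label{euler}
Let $\Phi$ be a regular function on an open subset of $\CC^N$. Suppose $\beta=\min_p\ta_p(\Phi)$ is finite, and let $Z$ be an irreducible component of the set where it is attained. If a vector field $\xi$ vanishes along $Z$ and $\xi\Phi=m\Phi$ with $m\in\CC$, then $\operatorname{div}\xi=m\beta$ on $Z$.
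\end{lemma}
\begin{proof}
Remove the other components, and write $\beta=j+\gamma$ with $j\in\mathbb Z$ and $0\leq\gamma<1$. Filter $M=\mathrm{gr}_V^\gamma$ by the order in $\partial_\tau$. By (M6), $F_{j-1}M=0$, and $\partial^j_\tau\delta$ defines a class $v\in F_jM$ with support $Z$.

Up to a shift, $(M,F)$ is a direct summand of the filtered module underlying the mixed Hodge module of vanishing cycles \cite{Sai90}. The sections of the latter supported on $Z$ underlie a mixed Hodge submodule. On this submodule the ideal $I_Z$ lowers the Hodge filtration \cite[Lemme 3.2.6]{Sai88}. Hence $I_Zv=0$.

Writing $\xi=\sum\partial_i\circ\xi_i-\operatorname{div}\xi$ with $\xi_i\in I_Z$, we get $\xi v=-(\operatorname{div}\xi)v$. On the other hand,
\[
\xi\,\partial_\tau^j\delta=-m\Phi\,\partial_\tau^{j+1}\delta=-m(\partial_\tau\tau+j)\,\partial_\tau^j\delta,
\]
and $\partial_\tau\tau-\gamma$ is nilpotent on $M$. So a power of $\operatorname{div}\xi-m\beta$ annihilates $v$.
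\end{proof}

We turn to $\ta_p(X,cH)$. Multiplying $f$ or $h$ by a unit does not change it, because the unit can be absorbed into the $y_j$. Note that $\ta_0(g)=\lct(g)=c$.

\begin{proposition}\label{concave}
The number $\ta_p(X,cH)$ does not depend on the choice of $g$.
\begin{enumerate}[(i)]
\item If $p\notin H$, it equals $\ta_p(X)$.
\item If $p\in H$ and $X$ is smooth at $p$, it equals $\ta_p(D)+1-c$.
\item If $p\in H$ and $X$ is singular at $p$, it extends to a concave piecewise linear function of $c\in[0,1]$, and
\[
\ta_p(X,cH)\geq(1-c)\,\ta_p(X)+c\,\ta_p(D).
\]
\end{enumerate}
Only finitely many functions of $c$ occur as $p$ varies.
\end{proposition}
\begin{proof}
Put $\Phi=f+hg$. In case (i), $\Phi$ can be singular over $p$ only at $y=0$, and (M2) applies.

Now let $p\in H$, and use affine coordinates $x$, one of which is $h$. Write $f=f|_H+hf'$ and put
\[
\Psi(x,z)=f+hz=f|_H+h\,(z+f').
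\]
Over $p$, this can be singular only at $z=-f'(p)$. There its exponent is $\ta_p(D)+1$, by (M2). On $y\neq0$, the function $\Phi$ is a smooth pull-back of $\Psi$. If $X$ is smooth at $p$, then $\Phi$ is smooth at $(p,0)$, and $f'(p)\neq0$ whenever $D$ is singular at $p$. This proves (ii).

Suppose $X$ is singular at $p$. The singular points of $\Phi$ over $p$ are given by $g(y)=0$. If $k\geq2$, those with $y\neq0$ accumulate at $(p,0)$. Also, adding variables to $g$ cannot lower the exponent at $(p,0)$, by (M3). So for any $k$ the minimum over $y$ is $\beta:=\ta_{(p,0)}(\Phi)$, and
\begin{equation}\label{psi}
\beta\leq\ta_{(p,0)}(\Psi)\leq(n+1)/2 .
\end{equation}
We will show that $\beta=\theta(c)$ for a concave function $\theta$ that depends only on $\Psi$.

\emph{Step 1: definition of $\theta$.} For a test function $\varphi(x,z)$, let
\[
Z(s,r;\varphi)=\frac1{\Gamma(s+1)}\int|\Psi|^{2s}\,|z|^{2(r-1)}\varphi .
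\]
This converges when $\operatorname{Re}s>0$ and $\operatorname{Re}r>0$. A log resolution of $z\Psi$ extends it meromorphically to $\CC^2$ \cite{At}. The poles lie on lines $A_is+B_i(r-1)+j=0$, where $j$ is a positive integer and $(A_i,B_i)$ are the finitely many pairs of multiplicities of $\Psi$ and $z$. By the convergence just noted, no line with $A_i=0$ is polar in $\operatorname{Re}r>0$.

Write the other lines as $s=-L(r)$. Each $L$ is affine and non-decreasing, and only finitely many have $L(0)$ below a given bound. Let $\mathcal L$ consist of those $L$ which are polar for test functions supported in arbitrarily small neighbourhoods of $(p,0)$. Put $\theta=\min_{L\in\mathcal L}L$.

\emph{Step 2: integration along the fibres of $g$.} Let $\chi(y)$ be a radial non-increasing cut-off function, equal to $1$ near $0$. For multi-indices $I,J$, let $u(z)$ be the density of the push-forward under $g$ of $y^I\bar y^J\chi$ times Lebesgue measure. Put
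\[
r'=\sum_j\frac{I_j+1}{q_j},\qquad r=\sum_j\frac{J_j+1}{q_j}.
\]
Up to complex conjugation we may assume $e:=r'-r\geq0$. We claim that either $u=0$, or $e\in\mathbb Z$ and
\begin{equation}\label{fibre}
u=z^e\bigl(\kappa+\kappa'\log|z|^2\bigr)|z|^{2(r-1)}+u_1
\end{equation}
with $\kappa,\kappa'$ constant and $u_1$ smooth. Moreover $\kappa>0$ and $\kappa'=0$ if $I=J=0$.

Let $\rho\cdot y=(\rho^{1/q_j}y_j)_j$ and $\eta(y)=-\partial_\rho\chi(\rho\cdot y)|_{\rho=1}\geq0$. Then $\chi(y)=\int_1^\infty\eta(\rho\cdot y)\,d\rho/\rho$ for $y\neq0$. As $g$ is a submersion on the support of $\eta$, the push-forward of $y^I\bar y^J\eta$ has a smooth compactly supported density $v$. Rotating the $y_j$ shows that $v$ transforms by the character $\exp(ie\vartheta)$ under rotation by $\vartheta$. So either $v=0$, or $e\in\mathbb Z$ and $v=z^ev_0(|z|^2)$ with $v_0$ smooth. By scaling,
\[
u(z)=\int_1^\infty\rho^{2-r-r'}v(\rho z)\,\frac{d\rho}\rho
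=\frac12\,z^e|z|^{2(r-1)}\int_{|z|^2}^\infty\sigma^{-r}v_0(\sigma)\,d\sigma .
\]
Taylor's formula for $v_0$ gives \eqref{fibre}. If $I=J=0$, then $r=c<1$ and $\kappa=\frac12\int_0^\infty\sigma^{-c}v_0\,d\sigma>0$.

\emph{Step 3: $\beta\geq\theta(c)$.} Suppose not. On a small neighbourhood of $(p,0)$, every polar line then has $L(c)>\beta$. So $Z(s,r;\varphi)$ is holomorphic near $(-\beta,r)$ for all real $r\geq c$ and all $\varphi$ supported there.

By (M7), the polar part of $|\Phi|^{2s}/\Gamma(s+1)$ at $-\beta$ has a coefficient $T$ which is a non-zero distribution near $(p,0)$. Test functions supported in $y\neq0$ push forward to test functions in $(x,z)$. Taking $r=1$, we see that $T$ is supported on $y=0$. Hence $T$ is non-zero on some $\varphi(x)y^I\bar y^J\chi(y)$. By \eqref{fibre}, the zeta function of this test function is a sum of terms $Z(s,r;\cdot)$, $\partial_rZ(s,r;\cdot)$ and $Z(s,1;\cdot)$ with $r\geq c$. All are holomorphic at $-\beta$, a contradiction.

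\emph{Step 4: $\beta\leq\theta(c)$.} By \eqref{psi}, there is a neighbourhood $U\times B$ of $(p,0)$ such that $\Psi$ has exponent at least $\beta$ on $U\times B$, and $\Phi$ has exponent at least $\beta$ along $U\times\{0\}$. Given $L\in\mathcal L$, choose $\varphi$ supported in $U\times B$ for which $L$ is polar.

For rational $c'\in(c,1)$, add variables to $g$ to obtain $g'$ with exponent $c'$. By (M3), $\Phi'=f+hg'$ has exponent at least $\beta$ near $U\times\{0\}$. Formula \eqref{fibre} for $g'$ gives
\[
\kappa Z(s,c';\varphi)=\frac1{\Gamma(s+1)}\int|\Phi'|^{2s}\varphi(x,g'(y))\chi(y)-Z(s,1;\varphi u_1).
\]
If $\chi$ has small support, (M7) shows that the right side has no pole larger than $-\beta$. For $c'$ outside a discrete subset of $\CC$, the left side has a pole at $-L(c')$. Thus $L(c')\geq\beta$, and we let $c'$ tend to $c$.

\emph{Step 5: conclusion.} We have shown that $\ta_p(X,cH)=\theta(c)-c$. This is concave, piecewise linear and independent of $g$. Restriction to $y=0$ gives $\theta(c)\geq\ta_p(X)$. Next give $h$ weight $1$, each $y_j$ weight $-1/q_j$, and the other variables weight $0$. The initial form of $\Phi$ is $f|_H+hg$, and $\ta_0(hg)=c$. So $\theta(c)\geq\ta_p(D)+c$ by (M2) and (M3). The first bound at $c=0$, the second at $c=1$ and concavity prove (iii).

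In a fixed affine chart, the candidate lines of Step 1 do not depend on $p$. By \eqref{psi}, only finitely many can contribute to $\theta$. Together with (M1), this proves the last assertion.
\end{proof}

The definition of $\ta_p(X,cH)$ makes sense for a hypersurface $X$ and a smooth divisor $H$ in any smooth variety $W$.

\begin{lemma}\label{lc}
If $b>0$ and $(W,bX+cH)$ is log canonical near $p$, then $\ta_p(X,cH)\geq b$.
\end{lemma}
\begin{proof}
The product of this pair with $(\CC^k,c\,\{g=0\})$ is log canonical. Hence the ideal $(f,hg)$ has log canonical threshold at least $b+c$. Rescaling $y$ identifies $f+hg$ with a general member $f+\lambda hg$ of the pencil, so (M5) applies.
\end{proof}

\section{Geometric characterization of mild pairs}\label{s:geom}

The results of this section fall into three groups: those valid for all $(n,d)$, one for plane curves, and those for cubic surfaces and threefolds. From now on, $\Phi$ denotes the polynomial $F(x)+\ell(x)g(y)$ on $\CC^{n+1}\times\CC^k$.

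\begin{proposition}\label{cone}
We have $\ta_0(\Phi)=c+\min\{a,\ \min_p\ta_p(X,cH)\}$. Thus $(X,H)$ is $t$-mild if and only if $\ta_0(\Phi)\geq a+c$. In particular, a pair whose orbit closure contains a $t$-mild pair is $t$-mild.
\end{proposition}
\begin{proof}
The polynomial $\Phi$ has weight $1$ for the positive weights $1/d$ on $x_i$ and $(1-1/d)/q_j$ on $y_j$. Their sum is $a+c$. By (M3) and (M4), $\beta=\ta_0(\Phi)$ is the least exponent of $\Phi$, and $\beta\leq a+c$.

On $x\neq0$, up to units and rescaling of $y$, the function $\Phi$ is locally a smooth pull-back of $f+hg$. It is singular only over $X$. So its least exponent there is $c+\min_p\ta_p(X,cH)$. It remains to show that $\beta=a+c$ if a component $Z$ of $\{\ta=\beta\}$ lies in $x=0$.

If $Z=\{0\}$, apply Lemma \ref{euler} to the Euler field of the above weights. Otherwise, $g$ vanishes on $Z$ because $\Phi$ is singular there. Near a general point of $Z$ choose a vector field $\eta$ in $y$ with $\eta g=1$, and set
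\[
\xi=\frac1d\sum x_i\partial_{x_i}+\Bigl(1-\frac1d\Bigr)g\,\eta .
\]
Then $\xi\Phi=\Phi$ and $\xi$ vanishes on $Z$. Lemma \ref{euler} gives $\beta=n/d+1$. This exceeds $a+c$ by $(1-c)(1-1/d)>0$, which is impossible.
\end{proof}

\begin{lemma}\label{general}
Let $E$ be a set of exponent vectors of degree $d$ such that $(1-c,1,\dots,1)\in a\cdot\mathrm{conv}(E)$. If $F$ is general with exponents in $E$, then the pair $(F,x_0)$ is $t$-mild.
\end{lemma}
\begin{proof}
Let $\mathfrak a$ be generated by the monomials with exponents in $E$ and by the $x_0y_j^{q_j}$. Adding the exponent vectors of the latter with coefficients $1/q_j$, we see that $(1,\dots,1)$ lies in $a+c$ times the Newton polyhedron of $\mathfrak a$. By Howald's theorem \cite{How}, this means $\lct(\mathfrak a)\geq a+c$. Now apply (M5) and Proposition \ref{cone}.
\end{proof}

\begin{lemma}\label{plane}
Let $n=2$, let $d$ be odd, and let $0<b\leq2/(d-1)$ be rational. Suppose that $b\,w(f)+c\,w(h)\leq|w|$ for all weights $w\geq0$ on linear coordinates centred at $p$. Then $\Delta=bX+cH$ is log canonical at $p$.
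\end{lemma}
\begin{proof}
By Varchenko's theorem \cite[Theorem 6.40]{KSC} (see also \cite{Pae}), it suffices to check the same inequality in every formal coordinate system, for weights $(1,\sigma)$ with $\sigma\geq1$. Without changing the valuation, we may take the coordinates to be $(x,y-\phi(x))$, where $x,y$ are linear and $m=\ord\,\phi\geq2$. Call this valuation $\ord_\sigma$. The function
\[
\psi(\sigma)=\ord_\sigma(\Delta)-1-\sigma
\]
is concave. For $1\leq\sigma\leq m$, the valuation is monomial in $x,y$, so $\psi(\sigma)\leq0$.

Suppose $m<\infty$, and let $\phi_mx^m$ be the leading term of $\phi$. The right derivative of $\ord_\sigma(f)$ at $m$ is the multiplicity $e$ of $y-\phi_mx^m$ in $\mathrm{in}_{(1,m)}f$. This initial form has degree at most $d$. So $2e\leq d$, and $e\leq(d-1)/2$ since $d$ is odd. The corresponding multiplicity for $h$ is $0$. Thus the right derivative of $\psi$ at $m$ is $be-1\leq0$, and $\psi\leq0$ everywhere.
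\end{proof}

For the rest of this section $d=3$, so that $a=(n+1-c)/3$.

\begin{lemma}\label{linear}
Let $p$ be a singular point of a plane cubic, or an ADE point of a cubic surface, with affine equation $f$ in $N$ variables. There are weights $w\geq0$ on linear coordinates centred at $p$ with $w(f)\geq1$ and $|w|=\ta_p(f)$. If $p$ has rank at least $N-1$, then $|w|=(N-1)/2+\min w_i$.

A cubic form in four variables which does not define a surface with at worst ADE singularities has weight at least $1$ for some $w\geq0$ with $|w|\leq1$.
\end{lemma}
\begin{proof}
For plane cubics, use $(\frac12,\frac1{j+1})$ for $A_j$ and $(\frac13,\frac13)$ for $D_4$. Use $(\frac12,0)$ on a double line and $(\frac13,0)$ on a triple line. For cubic surfaces, the normal forms of Bruce and Wall \cite{BW}, listed in \cite[Section 5]{GMG19}, give $(\frac12,\frac12,\frac1{j+1})$ for $A_j$ with $j\leq3$, and
\begin{gather*}
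A_4:(\tfrac35,\tfrac25,\tfrac15),\qquad A_5:(\tfrac23,\tfrac13,\tfrac16),\qquad D_4:(\tfrac12,\tfrac13,\tfrac13),\\
D_5:(\tfrac12,\tfrac38,\tfrac14),\qquad E_6:(\tfrac12,\tfrac13,\tfrac14).
\end{gather*}
Any other cubic contains a plane, is singular along a line, or is a cone \cite{BW}. Use $(1,0,0,0)$, $(\frac12,\frac12,0,0)$ or $(\frac13,\frac13,\frac13,0)$, respectively.
\end{proof}

\begin{lemma}\label{onH}
Let $n=3$, or let $n=4$ and $t>1/3$. If $(X,H)$ is $t$-semistable, then \eqref{mild} holds at every $p\in D$. It is strict if $n=4$ and $p$ is a singular point of $X$ of rank $3$.
\end{lemma}
\begin{proof}
Since $1-c<a$, \eqref{test} shows that $H\not\subset X$. If $n=4$, then $c>1/2$ and so $2-c<a$. Giving $\ell$ weight $1$, we see from Lemma \ref{linear} that $D$ has at worst ADE singularities.

We may assume that $D$ is singular at $p$. Let $w'$ be the weights of Lemma \ref{linear} for $D$. If $X$ is smooth at $p$, extend them by $w(h)=1$. Then \eqref{test} reads $\ta_p(D)+1-c\geq a$, as required.

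Suppose $X$ is singular at $p$. Write $f=f_2+f_3$ by degree, and let $K$ be the kernel of $f_2$. There are three cases.

\emph{Rank $n$.} Then $D$ has rank at least $n-2$. Extend $w'$ by $w(h)=1-\min w_i'$. We get $w(f)\geq1$ and $|w|=n/2=\ta_p(X)$. Proposition \ref{concave} and \eqref{test} give
\[
\ta_p(X,cH)\geq(1-c)|w|+c|w'|=|w|-c\,w(h)\geq a .
\]

\emph{Rank at most $2$.} Choose coordinates with $f_2\in\CC[x_1,x_2]$, and use the weights $(\frac12,\frac12,\frac13,\dots,\frac13)$. Their sum is $(n+1)/3$, so \eqref{test} forces $h\notin\langle x_1,x_2\rangle$ for every such choice. Hence the rank is $2$, we may take $f_2=x_1x_2$, and $h|_K\neq0$. Also $f_3|_K\neq0$, since otherwise replacing $\frac13$ by $\frac14$ violates \eqref{test}.

We claim that $\Delta=(a-1)\{f_3|_K=0\}+c\,\{h|_K=0\}$ is log canonical on $K$. For $n=3$ it is a point with coefficient $1$. For $n=4$ it consists of concurrent lines with total coefficient $2$, so it suffices to bound each coefficient by $1$. Let $x_3=0$ have coefficient $b$ in $\Delta$ and multiplicity $j$ in $f_3|_K$. For small $\epsilon>0$, the weights
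\[
\bigl(\tfrac12,\ \tfrac12,\ \tfrac13+(3-j)\epsilon,\ \tfrac13-j\epsilon\bigr)
\]
satisfy $w(f)=1$ and $|w|-c\,w(h)=a+3\epsilon(1-b)$. So $b\leq1$, proving the claim.

Now $x_1x_2+f_3|_K+h|_K\,g$ is an initial form of $f+hg$. By (M2) and Lemma \ref{lc}, its exponent is at least $1+(a-1)+c$. Then (M3) gives \eqref{mild}.

\emph{Rank $3$ and $n=4$.} If $h|_K\neq0$, then $D$ has a node. So $\ta_p(X)\geq\ta_p(D)=3/2>a$, and Proposition \ref{concave} applies.

Otherwise choose coordinates $(h,x_1,x_2,x_3)$ with $f_2\in\CC[h,x_1,x_2]$. The monomial $x_3^3$ occurs in $f$, or else the weights $(\frac12,\frac12,\frac12,\frac14)$ would give $\frac74-\frac c2<a$ in \eqref{test}. The form $f_2|_H$ has rank $2$, or else we could take $f_2|_H=x_2^2$, and $(\frac23,\frac13,\frac12,\frac13)$ would give $\frac{11}6-\frac{2c}3<a$. So $X$ and $D$ both have type $A_2$, and $\ta_p(X,cH)\geq\frac{11}6(1-c)+\frac43c>a$.
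\end{proof}

\begin{lemma}\label{curve}
If $n=4$ and $(X,H)$ is $t$-semistable, then $X$ has finitely many singular points of rank at most $2$.
\end{lemma}
\begin{proof}
Let $C$ be an irreducible curve of such points. Its secant lines lie in $X$. Since $a>4/3$, it suffices to find $w\geq0$ with $w(F)\geq1$ and $|w|\leq4/3$.

If $C$ is a line, write $F=x_3Q_1+x_4Q_2+G$ with $Q_1,Q_2,G\in\CC[x_0,x_1,x_2]$. All conics in $\langle Q_1,Q_2\rangle$ are singular, so they share a singular point or a line. Use $(\frac12,\frac12,\frac13,0,0)$ or $(\frac23,\frac13,\frac13,0,0)$, respectively.

If $C$ spans the plane $x_0=x_1=0$, then $F\equiv x_0Q_0+x_1Q_1$ modulo $(x_0,x_1)^2$, where the quadrics $Q_i(x_2,x_3,x_4)$ vanish on $C$. They are proportional, so we may assume $Q_1=0$. If $Q_0=0$, use $(\frac12,\frac12,0,0,0)$. Otherwise $C$ is the smooth conic $Q_0=0$. Write $F\equiv x_1^2L(x_2,x_3,x_4)$ modulo $(x_0,x_1^3)$. The rank is $3$ at points of $C$ where $L\neq0$. Hence $L=0$, and we use $(1,\frac13,0,0,0)$.

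If $C$ spans a hyperplane, its secants fill that hyperplane, and we use $(1,0,0,0,0)$.

Finally, suppose $C$ spans $\PP^4$. For $p\in C$, the polar quadric $\sum p_i\partial_iF$ has rank at most $2$ and contains $C$. So it is zero for all $p\in C$, which forces $F=0$.
\end{proof}

\begin{lemma}\label{third}
If $n=4$, every $\frac13$-semistable pair is $\frac13$-mild.
\end{lemma}
\begin{proof}
Here $c=1/2$ and $a=3/2$, and we take $\Phi=F+\ell y^2$ as in \cite{LPZ}. The centralizer in $\SL(6)$ of $y\mapsto-y$ is generated by $\SL(5)$ and a torus acting on $(F,\ell)$ with weights $(3,-9)$. Its invariants are spanned by the $\SL(5)$-invariants of bidegrees $(3j,j)$. So the orbit closure of $\Phi$ under this group contains a closed orbit, which again comes from a $\frac13$-semistable pair. By Proposition \ref{cone}, we may assume that $\Phi$ lies in it. By Luna's criterion for the group $\{\det=\pm1\}$, the cubic fourfold $Y=\{\Phi=0\}$ is semistable with closed orbit.

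Laza's classification \cite[Section 2.1]{Laz10} leaves three possibilities:
\begin{itemize}
\item all singularities of $Y$ are double suspensions of semi-log-canonical surface singularities;
\item $Y$ has transversal type $A_2$ along a rational normal quartic;
\item $Y$ is the secant variety of the Veronese surface.
\end{itemize}
In the first case $\ta(Y)\geq2$ by (M1) and (M2). Since $f+hy^2$ is an affine equation of $Y$, the pair is mild.

In the other two cases, $Y$ contains a rational normal quartic $C$ of singular points of rank $3$. As $\partial_y\Phi=2\ell y$, the curve $C$ spans $y=0$ or $\ell=0$. If it spans $y=0$, then $X$ has rank $2$ along $C\setminus H$, contradicting Lemma \ref{curve}. If it spans $\ell=0$, then its projection spans $H$ and $F|_H$ is singular along it. The secants of the projection fill $H$, so $H\subset X$. This contradicts \eqref{test}.
\end{proof}

\section{Proof of the main theorems}\label{s:proofs}

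\begin{proof}[Proof of Theorem \ref{criterion} and Corollary \ref{explicit}]
Let $(X,H)$ be $t$-mild, and let $w$ be weights on coordinates with $\ell=x_0$. Adding a large constant and rescaling, we may assume $w>0$ and $w(F)=1>w_0$. Give $y_j$ the weight $(1-w_0)/q_j$. Then $\Phi$ has weight $1$. Proposition \ref{cone} and (M4) give
\[
a+c=\ta_0(\Phi)\leq|w|+c(1-w_0).
\]
This says $\nu_t(w)\geq0$, so the pair is $t$-semistable.

Now let the pair be strictly $t$-mild, and suppose $\nu_t(w)=0$ with $w$ non-constant. Normalize $\min w_i=0$. Then $a\,w(F)=|w|-cw_0>0$, so we can scale to $w(F)=1$. All $w_i$ are at most $1$, since lowering a larger weight to $1$ would violate \eqref{test}. Give $y_j$ the weight $(1-w_0)/q_j$ again. The total weight is $a+c$.

Let $S=\{i:w_i=0\}$ and $J=\{j\geq1:w_j=1\}$. Let $\Lambda\subset\CC^{n+1}$ be the subspace where $x_i=0$ for all $i\notin S$. Both $F$ and the $\partial_iF$ with $w_i<1$ vanish on $\Lambda$.

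Suppose that the $\partial_jF$ with $j\in J$ have a common zero $x\in\Lambda\setminus\{0\}$. If $w_0<1$, put $y=0$. If $w_0=1$, choose $y$ with $g(y)=-\partial_0F(x)$. In both cases $\Phi$ is singular at $(x,y)$, and every variable of positive weight vanishes there. By (M4), $\ta_{(x,y)}(\Phi)\leq a+c$, contradicting strict mildness. So there is no common zero, and $|J|\geq|S|$.

Change the weights to $\epsilon$ on $S$ and to $1-(d-1)\epsilon$ on $J$, for small $\epsilon>0$. We still have $w(F)\geq1$, while $|w|-cw_0$ changes by at most
\[
\epsilon\bigl(|S|-(d-1)|J|\bigr)<0 .
\]
This contradicts \eqref{test} and proves the theorem. The corollary follows by Proposition \ref{concave}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{walls}]
(i) Lemma \ref{endpoint} gives a $t$-semistable pair $(F_0,x_0)$ with $F_0$ homogeneous for $w$. Let $E$ be the set of exponents of $F_0$. The inequalities $\nu_t\geq0$ in these coordinates say that $(1-c,1,\dots,1)\in a\cdot\mathrm{conv}(E)$. Take $F$ general with exponents in $E$. By Lemmas \ref{general} and \ref{endpoint}, this $\CC^*$-invariant pair is $t$-mild and is unstable for all $t'\neq t$.

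Consider the finitely many concave functions
\[
\phi_p(c')=\ta_p(X,c'H)-\frac{n+1-c'}d .
\]
All are non-negative at $c(t)$. By Theorem \ref{criterion}, at each other rational $c'\in(0,1)$ one of them is negative. So some $\phi_{p_-}$ is negative on a sequence increasing to $c(t)$. It vanishes at $c(t)$ by continuity, and it is negative for all $c'<c(t)$ by concavity. The point $p_+$ is found in the same way.

(ii) Put $u=1/a\in(d/3,d/2)$, and let $P$ be the triangle $i,j\geq0$, $i+j\leq d$. In the chart $x_0=1$, the set $E$ lies on a line that misses the origin, and its convex hull contains $(u,u)$. If $u\in\mathbb Z$, let $E'=\{(u,u)\}$.

Otherwise $(u,u)$ lies on a segment joining lattice points $(i_1,j_1)$ and $(i_2,j_2)$ of $P$ on opposite sides of the diagonal. Among all such pairs of lattice points, let $E'$ maximize $|i_1-j_1|+|i_2-j_2|$. Suppose that its segment has finite positive slope. By symmetry, we may assume $j_1<i_1<u<i_2<j_2$. The map $(i,j)\mapsto(j,2i-j)$ fixes $(u,u)$ and doubles $|i-j|$. It keeps both points in $P$, because
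\[
2i_1-j_1>0,\qquad 2i_2-j_2\geq3i_2-d>0,\qquad 2i_1<2i_2<d .
\]
This contradicts maximality.

So in all cases $E'$ lies on a line $w_1i+w_2j=1$ with $w_1,w_2\geq0$ and $w_1+w_2=a<1$. Use $E'$ in place of $E$ in (i). The origin $p\notin H$ is a singular point of $X$. We have $\ta_p(X)\leq a$ by (M4), and equality holds by mildness. Hence we can take $p_-=p$.

(iii) Let $f_0$ be the quasi-homogeneous part of the equation, with weights $w>0$, and choose $t$ with $a=|w|=\ta_0(f_0)$. By (M4), $|w'|\geq a\,w'(f_0)$ for all $w'\geq0$. Adding multiples of $w$ extends this to all $w'$. So $(1,\dots,1)$ lies in $a$ times the Newton polytope of $f_0$. Since $da-n=1-c$, Lemma \ref{general} applies to the exponents of the degree $d$ homogenization of $f_0$. The resulting pair is $t$-semistable by Theorem \ref{criterion}, and unstable for $t'\neq t$ by Lemma \ref{endpoint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
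\emph{Plane curves.} In case (i) we have $a\leq2/(d-1)$. Lemmas \ref{plane} and \ref{lc} with $b=a$ show that semistable pairs are mild. If $t>(d-3)/2$ and the pair is stable, the finiteness noted in Section \ref{s:git} shows that Lemma \ref{plane} applies with some $b>a$. So the pair is strictly mild.

\emph{Cubic surfaces.} Let $(X,H)$ be $t$-semistable. Since $a>1$, Lemma \ref{linear} and \eqref{test} show that $X$ has at worst ADE singularities and that $\ta_p(X)\geq a$ everywhere. Lemma \ref{onH} treats the points of $D$.

\emph{Cubic threefolds.} Let $(X,H)$ be $t$-semistable. By Lemmas \ref{third} and \ref{onH}, it remains to prove $\ta_p(X)\geq a(t)$ for $p\notin H$ and $t>1/3$. Let $s$ be the least element of $I(X,H)\cap[\frac13,t]$. Since $a(s)\geq a(t)$, it suffices to show that the pair is $s$-mild. For $s=1/3$ this is Lemma \ref{third}.

If $s>1/3$, then $s$ is an endpoint of $I(X,H)$. By Proposition \ref{cone}, we may replace the pair by the $s$-semistable limit of Lemma \ref{endpoint}. Lemma \ref{onH} handles its points on $H$. On the complement of $H$, the field $\xi=\sum_{i\geq1}w_ix_i\partial_i$ satisfies
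\[
\xi f=mf,\qquad\operatorname{div}\xi=a(s)\,m,\qquad m\neq0 .
\]
Suppose that the least exponent $\beta$ of $f$ is smaller than $a(s)$. As $a(s)<3/2$, it is attained only at points of rank at most $2$. By Lemma \ref{curve} these form a finite set. The set is $\CC^*$-invariant, so $\xi$ vanishes on it. Lemma \ref{euler} gives $\beta=a(s)$, a contradiction.

\emph{Stable cubic pairs.} Let $(X,H)$ be $t$-stable, with $n=3$, or with $n=4$ and $t>1/3$. Suppose $\phi_p(c(t))=0$, in the notation of the previous proof. The pair is stable, hence mild, for all nearby parameters. So the concave function $\phi_p$ has a local minimum at $c(t)$. It therefore vanishes near $c(t)$ and is non-positive on $[0,1]$.

In cases (i) and (ii) of Proposition \ref{concave}, $\phi_p$ has non-zero slope. Hence $p\in H$ and $X$ is singular at $p$. Rank $n$ is impossible, since it gives $\phi_p(0)\geq\frac n2-\frac{n+1}3>0$. Rank $3$ with $n=4$ is excluded by Lemma \ref{onH}. For rank at most $2$, the weights $(\frac12,\frac12,\frac13,\dots,\frac13)$ give $\nu_t\leq0$, contradicting stability. So the pair is strictly mild.

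\emph{All other triples.} In each remaining case we give a pair which is not $t$-mild although $X$ and $D$ are semistable. It is $t$-semistable by Lemma \ref{both}. Let $Q$ be a smooth quadric. In (1)--(4), the hyperplane $H$ is general.

(1) If $d$ is even, take $X=\frac d2Q$. Its exponent is $2/d\leq n/d<a$.

(2) If $d\geq5$ is odd and $n<d$, take $X=\frac{d-1}2Q+H'$ with $H'$ a general hyperplane. Lemma \ref{both} for $(Q,H')$, with coefficient $(n+1)/d$, shows that $X$ is semistable. The same argument applies to $D$. A general point of $Q$ has exponent $2/(d-1)$. This is less than $a$ if $n\geq3$, and also if $n=2$ and $t<(d-3)/2$.

(3) If $d\geq5$ is odd and $n\geq d$, take $X=\frac{d-3}2Q+C$ with $C$ a general cubic. Both $X$ and $D$ are sums of semistable divisors, hence semistable. Along $Q\cap C$ the exponent is at most $1\leq n/d<a$.

(4) If $(n,d)=(4,3)$ and $t<1/3$, let $X=\{G=0\}$ be the secant variety of the rational normal quartic. The form $G$ is invariant under an irreducible action of $\SL(2)$, so it is semistable by Luna's criterion. The section $D$ is the four-nodal cubic surface, which is stable. Along the quartic, $X$ has transversal type $A_1$ and exponent $3/2<a$.

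(5) If $d=3$ and $n\geq5$, take
\[
F=x_0^3+G(x_1,\dots,x_5)+x_6^3+\dots+x_n^3,\qquad \ell=x_0 .
\]
The form $F$ is fixed by $\SL(2)\times\mu_3^{n-4}$. The centralizer of this group in $\SL(n+1)$ only rescales the summands, and the orbit of $F$ under it is closed. So $X$ is semistable by Luna's criterion, and likewise $D$. At a point $p\in H$ of the quartic curve, $X$ has local equation $u_1^2+u_2^2+u_3^2+x_0^3+x_6^3+\dots+x_n^3$. Applying (M4) to $f+x_0g$ gives
\[
\ta_p(X,cH)\leq\frac32+\frac{n-4-c}3=a-\frac16 . \qedhere
\]
\end{proof}

\begin{thebibliography}{GMG19}
\bibitem[At70]{At} M. F. Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. 23 (1970), 145--150.
\bibitem[BW79]{BW} J. W. Bruce and C. T. C. Wall, \emph{On the classification of cubic surfaces}, J. London Math. Soc. (2) 19 (1979), 245--256.
\bibitem[CDM]{CDM} Q. Chen, B. Dirks and M. Musta\c t\u a, \emph{The minimal exponent of cones over smooth complete intersection projective varieties}, arXiv:2404.18289.
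\bibitem[CDMO]{CDMO} Q. Chen, B. Dirks, M. Musta\c t\u a and S. Olano, \emph{V-filtrations and minimal exponents for locally complete intersection singularities}, arXiv:2208.03277.
\bibitem[DLY]{DLY} D. Davis, A. C. L\H{o}rincz and R. Yang, \emph{Archimedean zeta functions, singularities, and Hodge theory}, arXiv:2412.07849.
\bibitem[GMG18]{GMG18} P. Gallardo and J. Martinez-Garcia, \emph{Variations of geometric invariant quotients for pairs, a computational approach}, Proc. Amer. Math. Soc. 146 (2018), 2395--2408.
\bibitem[GMG19]{GMG19} P. Gallardo and J. Martinez-Garcia, \emph{Moduli of cubic surfaces and their anticanonical divisors}, Rev. Mat. Complut. 32 (2019), 853--873.
\bibitem[How01]{How} J. Howald, \emph{Multiplier ideals of monomial ideals}, Trans. Amer. Math. Soc. 353 (2001), 2665--2671.
\bibitem[KSC04]{KSC} J. Koll\'ar, K. Smith and A. Corti, \emph{Rational and nearly rational varieties}, Cambridge Univ. Press, 2004.
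\bibitem[Laz09]{Laz09} R. Laza, \emph{Deformations of singularities and variation of GIT quotients}, Trans. Amer. Math. Soc. 361 (2009), 2109--2161.
\bibitem[Laz10]{Laz10} R. Laza, \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. 172 (2010), 673--711.
\bibitem[LPZ18]{LPZ} R. Laza, G. Pearlstein and Z. Zhang, \emph{On the moduli space of pairs consisting of a cubic threefold and a hyperplane}, Adv. Math. 340 (2018), 684--722.
\bibitem[Lun75]{Luna} D. Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. 29 (1975), 231--238.
\bibitem[MGPZ]{MGPZ} J. Martinez-Garcia, T. S. Papazachariou and J. Zhao, \emph{K-moduli of log del Pezzo pairs and variations of GIT}, arXiv:2406.20008.
\bibitem[MP20]{MP} M. Musta\c t\u a and M. Popa, \emph{Hodge ideals for $\mathbb Q$-divisors, V-filtration, and minimal exponent}, Forum Math. Sigma 8 (2020), e19.
\bibitem[Pae24]{Pae} E. Paemurru, \emph{Reading the log canonical threshold of a plane curve singularity from its Newton polyhedron}, Ann. Univ. Ferrara 70 (2024), 1069--1082.
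\bibitem[Par]{Park} S. G. Park, \emph{The GIT stability and Hodge structures of hypersurfaces via minimal exponent}, arXiv:2510.14352.
\bibitem[Sai88]{Sai88} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988), 849--995.
\bibitem[Sai90]{Sai90} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.
\bibitem[Sai94]{Sai94} M. Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France 122 (1994), 163--184.
\bibitem[Sai16]{Sai16} M. Saito, \emph{Hodge ideals and microlocal V-filtration}, arXiv:1612.08667.
\bibitem[Shi]{Shi} Y. Shibata, \emph{Uniformity of the minimal exponent on the GIT boundary of projective hypersurfaces}, arXiv:2610.30985.
\end{thebibliography}
\end{document}
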